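# Observables in Interacting Schrödinger CFTs: Which Pyramids Are Left Standing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boisvert, Fadda, Kulp and Yazdi showed, in one spatial dimension and for generic scaling dimensions, that products of opposite-mass multiplets decompose into "pyramid" representations. We determine the whole zero-mass sector in every dimension, for all spins, and including the unitarity bound, where the symmetry currents live. We use a weak form of the doubled state-operator correspondence, clustering, and the absence of massless states. The sector is then fixed as a Schrödinger module by the harmonic trap spectrum and the conserved charges. It is not a direct sum of pyramids when the number of charges is finite and nonzero: an explicit finite list of pyramids recombines with the currents, and all others split off. For $d\geq2$, the stress tensor multiplet of a theory with only Schrödinger and flavour charges absorbs one spin-two pyramid, of dimension $d+4$. We work out the decomposition for fermions at unitarity.

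## 1 Introduction

Schrödinger CFTs are Galilean-invariant conformal theories with $z=2$ scaling, the standard example being fermions at unitarity [3]. In $d$ spatial dimensions their symmetry algebra is

$$\mathfrak{sch}_d=\mathfrak g\ltimes\mathfrak h_d,\qquad \mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{so}(d).$$

Here $\mathfrak{sl}_2$ is spanned by $P_0,D,C_0$, and the Heisenberg algebra $\mathfrak h_d$ by $P_i,K_i$ and the mass $M$.

Densities, currents and the stress tensor all have $M=0$. Bekaert, Meunier and Moroz [4] and Golkar and Son [5] found that this sector contains "alien" operators, which are neither primaries nor descendants. Such operators enter the detector observables of [6]. They also appear in the crossed channels of the bootstrap, whose decomposition is left open in the recent construction of charged blocks [7].

The closest work to ours is that of Boisvert, Fadda, Kulp and Yazdi [1]. They identify local operators with states in $\mathcal H\otimes\mathcal H^*$, following [2]. Working in $d=1$ at generic dimensions, they find

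$$\mathcal L_{\Delta_1,m}\otimes\mathcal L_{\Delta_2,-m}=\bigoplus_{k\geq0}\mathcal S_{\Delta_1+\Delta_2+2k},\tag{1.1}$$

where $\mathcal S_\Delta$ is a pyramid module. They conclude that the neutral sector is generically a sum of pyramids.

Conserved currents are not generic, because they are built from fields $\psi$ with $\Delta=d/2$. Nor is it enough to extend (1.1) to this value. The *state* created by $\psi^\dagger$ obeys the free Schrödinger equation, but in an interacting theory the *operator* does not [5]. The tensor product therefore contains the conservation laws of a free theory, most of which are broken.

Golkar and Son observed that the divergences of broken currents should be primaries, as in relativistic multiplet recombination [14, 15]. We solve this recombination problem. The paper is organized as follows.

- **§2.** We extend (1.1) to all $d$, all spins and all massive admissible multiplets. Besides *long* pyramids $\mathcal S_{\Delta,\rho}$ with $\Delta>d$, there are *short* pyramids $\mathcal W_\rho$ at $\Delta=d$. We find all maps between pyramids, and characterize direct sums of long ones.

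- **§3.** We prove the main result. The neutral sector is
$$\mathcal A_0\cong\mathbb C\oplus\mathcal X_{\mathfrak q}\oplus(\text{long pyramids}),\tag{1.2}$$
where $\mathcal X_{\mathfrak q}$ is constructed explicitly from the space $\mathfrak q$ of conserved charges. For fermions at unitarity $\mathcal X_{\mathfrak q}=\mathcal T\oplus\mathcal J^{\oplus3}$, with indecomposable extensions
$$0\to\mathcal S_{7,\,\text{spin }2}\to\mathcal T\to W\to0,\qquad 0\to\mathcal S_{6,\,\text{spin }1}\to\mathcal J\to W\to0$$
of the scalar short pyramid $W$.

- **A.** We give conventions and two analytic facts about local operators.

- **B.** We prove the characterization of sums of long pyramids.

Several tools are standard. The separation of the centre of mass appears in [8, 9, 10]. Appendix B adapts the argument used for tilting modules [12]. Finitely generated zero-mass modules in $d=1$ were studied in [11]; pyramids are not finitely generated.

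## 2 Pyramids in Any Dimension

We use the Euclidean generators of [1]. Under $D$, the generators $P_0,P_i,K_i,C_0$ have weights $2,1,-1,-2$, and

$$[C_0,P_0]=D,\quad [K_i,P_j]=\delta_{ij}M,\quad [C_0,P_i]=K_i,\quad [K_i,P_0]=P_i.$$

The symbols $P,K$ without subscripts always mean the spatial generators.

We call a module *bounded* if $D$ is diagonalizable, there are finitely many independent states below any weight, and rotations act semisimply. Extensions are taken among bounded modules. A $\mathfrak g$-module is regarded as a Schrödinger module on which $\mathfrak h_d$ acts by zero.

### 2.1 Separating the Centre of Mass

Let $V_\delta=\mathbb C[e]$ be the $\mathfrak{sl}_2$ Verma module,

$$P_0e^n=e^{n+1},\qquad De^n=(\delta+2n)e^n,\qquad C_0e^n=n(\delta+n-1)e^{n-1}.$$

For $\delta>0$ it is irreducible and $C_0$ is surjective. For an integer $j\geq0$ there is an exact sequence

$$0\to V_{j+2}\to V_{-j}\to E_j\to0,\tag{2.1}$$

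where $E_j$ is irreducible of dimension $j+1$. We put $L_\delta=V_\delta$ for $\delta>0$, and $L_0=\mathbb C$.

For $m\neq0$, let $F_m=\mathbb C[p_1,\dots,p_d]$ with

$$P=p,\quad K=m\partial_p,\quad P_0=\frac{p^2}{2m},\quad C_0=\frac m2\partial_p^2,\quad D=p\cdot\partial_p+\frac d2.$$

On $F_m\otimes V_\delta\otimes\rho$ we have $P_0=p^2/2m+e$. This module is therefore freely generated by the primary $1\otimes\rho$, and it is the Verma module of dimension $\Delta=d/2+\delta$. At the unitarity bound its null vector is $e$. The massive admissible modules and their conjugates are thus

$$\mathcal L_{\Delta,\rho,\pm m}=F_{\pm m}\otimes L_{\Delta-d/2}\otimes\rho,\qquad\Delta\geq d/2.\tag{2.2}$$

### 2.2 Long and Short Pyramids

In $W:=F_m\otimes F_{-m}$, use the variables $p=p^{(1)}+p^{(2)}$ and $y=(p^{(1)}-p^{(2)})/2m$. Then $W=\mathbb C[p,y]$ and the mass drops out:

$$P=p,\quad K=\partial_y,\quad P_0=p\cdot y,\quad C_0=\partial_p\cdot\partial_y,\quad D=p\cdot\partial_p+y\cdot\partial_y+d.$$

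For a finite-dimensional rotation representation $\rho$, define

$$\mathcal S_{\Delta,\rho}:=W\otimes V_{\Delta-d}\otimes\rho,\qquad\mathcal W_\rho:=W\otimes\rho.$$

We call $\mathcal S_{\Delta,\rho}$ long when $\Delta>d$, and we call $\mathcal W_\rho$ short.

In $d=1$ the vectors $v_k=y^k/k!$ obey $Kv_k=v_{k-1}$ and $C_0v_k=0$. They freely generate $\mathcal S_\Delta$ over $\mathbb C[P_0,P]$, and for $\Delta>1$ the primaries are spanned by the $p^n$. So these are the pyramids of [1], and the $v_k$ are their aliens.

**Claim 1.** *Let $\delta_a=\Delta_a-d/2\geq0$ and $\rho=\rho_1\otimes\rho_2^*$. Then*

$$\mathcal L_{\Delta_1,\rho_1,m}\otimes\mathcal L_{\Delta_2,\rho_2^*,-m}\cong
\begin{cases}
\bigoplus_{k\geq0}\mathcal S_{\Delta_1+\Delta_2+2k,\rho}&\delta_1,\delta_2>0,\\
\mathcal S_{\Delta_1+\Delta_2,\rho}&\text{exactly one }\delta_a=0,\\
\mathcal W_\rho&\delta_1=\delta_2=0.
\end{cases}$$

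By (2.2), the left side is $W\otimes L_{\delta_1}\otimes L_{\delta_2}\otimes\rho$. This gives the last two cases. In the first case, take the Rankin–Cohen vectors

$$t_k=\sum_{n=0}^k\frac{(-1)^n\,e_1^n\,e_2^{k-n}}{n!\,(k-n)!\,(\delta_1)_n(\delta_2)_{k-n}}.$$

The sum for $C_0t_k$ telescopes to zero. The $t_k$ generate inequivalent irreducible modules $V_{\delta_1+\delta_2+2k}$, which exhaust $V_{\delta_1}\otimes V_{\delta_2}$ by counting states. This proves the claim, and the $t_k$ are the tops of the pyramids.

### 2.3 Integrated Operators and Maps Between Pyramids

Let $X$ be a massless module, and think of $v(x)=e^{x\cdot P}v$ as a local operator. Its formal integrals $\int f v$ against polynomials $f(x)$ make up the space

$$\textstyle\int X:=(\mathbb C[x]\otimes X)\big/\operatorname{span}\{f\otimes P_iv+\partial_if\otimes v\}.$$

A generator $g$ acts on $\mathbb C[x]\otimes X$ as $e^{-x\cdot P}ge^{x\cdot P}=g+x_i[g,P_i]$. This commutes with $P_i+\partial_{x_i}$ because $M=0$. Hence $\int X$ is a module, and a map of modules $\varphi$ induces a map $\int\varphi$.

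Integrating by parts removes all powers of $p$. So $\int(W\otimes B)=\Pi\otimes B$ for a $\mathfrak g$-module $B$, where $\Pi=\mathbb C[x,y]$ carries the action

$$P=-\partial_x,\quad K=\partial_y,\quad P_0=-y\cdot\partial_x,\quad C_0=x\cdot\partial_y,\quad D=y\cdot\partial_y-x\cdot\partial_x.$$

Thus $\Pi$ consists of polynomials in a position $x$ and a velocity $y$. The algebra $\mathfrak g$ preserves the degree. Consequently $\Pi$ is a sum of finite-dimensional $\mathfrak g$-irreps, and evaluation $\mathrm{ev}$ at $x=y=0$ is $\mathfrak g$-invariant.

**Claim 2.** *For bounded $\mathfrak g$-modules $A,B$, the map $\varphi\mapsto\mathrm{ev}\circ\int\varphi$ is a bijection*

$$\operatorname{Hom}(W\otimes A,W\otimes B)\cong\operatorname{Hom}_{\mathfrak g}(\Pi\otimes A,B).$$

We denote the inverse by $\theta\mapsto\theta^\sharp$.

By Taylor's formula, a linear map commuting with $P$ and $K$ is determined by its values on $y^\beta\otimes a$, evaluated at $y=0$. It therefore has a unique expansion

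$$\varphi=\sum_{\alpha,\beta}P^\alpha K^\beta\otimes\varphi_{\alpha\beta},\qquad\varphi_{\alpha\beta}:A\to B.\tag{2.3}$$

Conversely, any such series of definite weight terminates on each vector, since $K$ is locally nilpotent and $B$ is bounded.

The map $\int\varphi$ is the same series acting on $\Pi\otimes A$. So the $\varphi_{\alpha\beta}$ are, up to nonzero factors, the values of $\theta=\mathrm{ev}\circ\int\varphi$ on the monomials $x^\alpha y^\beta$. For $g\in\mathfrak g$, the commutator $[g,\varphi]$ is again a series (2.3), and it corresponds to $g\theta-\theta g$. This proves the claim.

We will use three consequences.

**(a)** *An endomorphism of $W\otimes A$ is invertible if $\varphi_{00}$ is.* The other terms of (2.3) strictly lower $\deg_y-\deg_p$, so $\varphi$ is triangular on each weight space. For irreducible $\rho$, an endomorphism of $\mathcal S_{\Delta,\rho}$ or $\mathcal W_\rho$ has scalar $\varphi_{00}$. The only idempotents are then $0$ and $1$, so these modules are indecomposable.

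**(b)** *There are no nonzero maps from a long pyramid to a short one.* For $\delta>0$, the module $V_\delta$ has no nonzero map to a finite-dimensional module.

**(c)** *The kernel of $\int\theta^\sharp$ is the largest Schrödinger submodule contained in $\ker\theta$.* It is clearly such a submodule. The image of any other is closed under $\partial_x,\partial_y$ and vanishes at the origin, so it is zero.

### 2.4 Recognizing Sums of Pyramids

Consider two conditions on a bounded massless module $X$.

- **(F)** $X$ is free over $\mathbb C[P_0,P]$.
- **(C)** Whenever $K_iw_j=K_jw_i$ and $C_0w_i=K_iw_0$, there is a $v$ with $K_iv=w_i$ and $C_0v=w_0$.

In $d=1$, (C) is the maximality condition used in Appendix C of [1]. Condition (F) is a precise way of excluding shortening.

**Claim 3.** *A bounded massless module whose weights all exceed $d$ is a direct sum of long pyramids if and only if it satisfies (F) and (C).*

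The proof is in Appendix B. In particular, a direct summand of a sum of long pyramids is again such a sum.

## 3 The $M=0$ Sector of an Interacting Theory

### 3.1 What the State-Operator Correspondence Provides

We regard a local operator at the origin as a continuous sesquilinear form on smooth vectors (see Appendix A). The neutral ones form a Schrödinger module $\mathcal A_0$ containing the identity, on which $D$ and rotations act semisimply. Let $\mathcal A_0^{\geq\mu}$ be the submodule annihilating all states of mass less than $\mu$. We assume:

- **(H1) Spectrum.** $\mathcal H$ is the sum of the vacuum $\Omega$ and massive admissible multiplets. There are finitely many trap states below any energy, and finitely many masses below any bound.
- **(H2) Correspondence.** The restrictions of operators in $\mathcal A_0^{\geq\mu}$ to the mass-$\mu$ sector $\mathcal H_\mu$ are exactly the finite sums of forms $\mathcal O_1^\dagger(0)|\Omega\rangle\langle\Omega|\mathcal O_2(0)$. These make up the module $\mathcal H_\mu\otimes\mathcal H_\mu^*$.
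- **(H3) Clustering.** Matrix elements of $\mathcal O-\langle\mathcal O\rangle$ decay faster than any power as $\mathcal O$ is moved to spatial infinity.

(H2) is weaker than the correspondence used in [1, 2]. If $\mathcal O_2$ removes mass $\mu$, then $\mathcal O_1^\dagger\mathcal O_2$ kills lighter states and acts on $\mathcal H_\mu$ as in (H2). We do not prescribe its action on heavier states, where the null descendants of $\psi$ can be nonzero.

Write $\mathcal A_0=\mathbb C\oplus\mathcal A_0'$, where operators in $\mathcal A_0'$ have zero vacuum expectation value. Let $U_m$ be the space of primaries of mass $m$ at the unitarity bound, and put

$$\sigma=\bigoplus_mU_m\otimes U_m^*.$$

By Claim 1,

$$\bigoplus_{\mu>0}\mathcal H_\mu\otimes\mathcal H_\mu^*=\mathcal W_\sigma\oplus\mathcal N,\tag{3.1}$$

where $\mathcal N$ is a sum of long pyramids read off from the spectrum.

By (H2), (3.1) is the associated graded module of $\mathcal A_0'$. Every nonzero operator has a lowest mass sector on which it is nonzero. By (H1), $\mathcal A_0'$ is therefore bounded, and below any given weight its filtration is finite.

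Restricting an operator to bras and kets in the unitarity-bound multiplets gives a module map $\pi:\mathcal A_0'\to\mathcal W_\sigma$ (Appendix A.2). Filter $\mathcal W_\sigma$ by the mass $m$. Then $\pi$ respects the filtrations, and on graded pieces it is the projection in (3.1).

Descending induction over the finitely many masses in $\sigma$ shows that $\pi$ is onto at every step of the filtration. Hence $\ker\pi$ has associated graded module $\mathcal N$. Conditions (F) and (C) pass through such filtrations (Appendix B), so $\ker\pi$ is a sum of long pyramids. The multiplicities in such a sum are fixed by its character, starting from the lowest weight. We obtain

$$0\to\mathcal N\to X\to\mathcal W_\sigma\to0\tag{3.2}$$

with $X=\mathcal A_0'$. We now classify all extensions (3.2), which is a purely algebraic problem.

### 3.2 Conserved Charges and the Decomposition

A *conserved charge* of $X$ is an element $Q\in\int X$ killed by a power of $P_0$. This allows polynomial dependence on time, as for boosts: the finite sum $\sum_k\frac{(-t)^k}{k!}(P_0^kQ)(t)$ is constant. Appendix A.3 shows that formal integrals act faithfully on $\mathcal H$, so this is the physical notion.

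The charges form a submodule $\mathfrak q$, since $\operatorname{ad}P_0$ is nilpotent. A module $W\otimes V_\delta\otimes\rho$ has no charges, because $P_0$ raises the top power of $e$ in $\Pi\otimes V_\delta$.

The sequence (3.2) splits over $\mathbb C[P]$, so it stays exact after integration. Hence $\mathfrak q$ embeds in

$$\mathfrak{hs}:=\textstyle\int\mathcal W_\sigma=\Pi\otimes\sigma.$$

This is the space of higher-spin charges of the free theory [4].

For any submodule $\mathfrak q\subset\mathfrak{hs}$, define the *first broken charges*

$$G_{\mathfrak q}:=\{a\in\mathfrak{hs}/\mathfrak q\;:\;P_ia=K_ia=0\}=\bigoplus_\alpha E_{j_\alpha}\otimes\rho_\alpha.\tag{3.3}$$

These are the broken charges whose commutators with translations and boosts are unbroken. The last expression is their decomposition into $\mathfrak g$-irreps.

**Main Theorem.** *For each submodule $\mathfrak q\subset\mathfrak{hs}$, the sum (3.3) is finite, and there is an extension*

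$$0\to\bigoplus_\alpha\mathcal S_{d+2+j_\alpha,\,\rho_\alpha}\to\mathcal X_{\mathfrak q}\to\mathcal W_\sigma\to0\tag{3.4}$$

*with the following properties.*

1. *Its space of charges is $\mathfrak q$.*
2. *Every extension (3.2) with charges $\mathfrak q$ is isomorphic to $\mathcal X_{\mathfrak q}\oplus\mathcal N'$. Here $\mathcal N'$ is $\mathcal N$ with the pyramids in (3.4) deleted; in particular, they must occur in $\mathcal N$.*
3. *No long pyramid splits off from $\mathcal X_{\mathfrak q}$. If $\sigma$ is irreducible, $\mathcal X_{\mathfrak q}$ is indecomposable.*

Under (H1)–(H3), this gives (1.2) with all multiplicities. The next two subsections contain the proof.

### 3.3 Gluing One Pyramid

For a finite-dimensional $\mathfrak g$-module $G=\bigoplus E_j\otimes\rho$, put

$$\widetilde G=\bigoplus V_{-j}\otimes\rho,\qquad\widehat G=\bigoplus V_{j+2}\otimes\rho.$$

By (2.1), $G=\widetilde G/\widehat G$. We denote the quotient map by a bar. Given a $\mathfrak g$-map $\theta:\mathfrak{hs}\to G$, define

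$$X_\theta:=\{(w,u)\in\mathcal W_\sigma\oplus(W\otimes\widetilde G)\;:\;\theta^\sharp w=\bar u\}.\tag{3.5}$$

This is an extension of $\mathcal W_\sigma$ by $W\otimes\widehat G=\bigoplus\mathcal S_{d+2+j,\rho}$.

The module $X_\theta$ is the kernel of a surjection onto $W\otimes G$, which is free over $\mathbb C[P]$. So $\int X_\theta$ is given by the integrated form of (3.5). Now $P_0$ is locally nilpotent on $\mathfrak{hs}$ and injective on $\Pi\otimes\widetilde G$. The charges are therefore the pairs with $u=0$, and by (c),

$$\mathfrak q(X_\theta)=\ker\textstyle\int\theta^\sharp=\text{the largest submodule in }\ker\theta.\tag{3.6}$$

**Claim 4.** *Let $\Delta>d$ and let $\rho$ be irreducible. Then $\operatorname{Ext}^1(\mathcal W_\sigma,\mathcal S_{\Delta,\rho})=0$ unless $\Delta=d+2+j$ for an integer $j\geq0$. In that case $\theta\mapsto[X_\theta]$ is a bijection*

$$\operatorname{Hom}_{\mathfrak g}(\mathfrak{hs},E_j\otimes\rho)\cong\operatorname{Ext}^1(\mathcal W_\sigma,\mathcal S_{d+2+j,\rho}).$$

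To prove this, start from the case $j=0$ of (2.1):

$$0\to\mathcal S_{d+2,\sigma}\to\mathcal S_{d,\sigma}\to\mathcal W_\sigma\to0.$$

The middle term satisfies (F). If $Y$ is a bounded sum of long pyramids, the vanishing (B.1) gives

$$\operatorname{Ext}^1(\mathcal W_\sigma,Y)=\operatorname{coker}\big[\operatorname{Hom}(\mathcal S_{d,\sigma},Y)\to\operatorname{Hom}(\mathcal S_{d+2,\sigma},Y)\big].\tag{3.7}$$

Only finitely many summands of $Y$ contribute at each weight. So (3.7) is the direct product of the corresponding spaces for the summands.

Take $Y=\mathcal S_{d+\delta,\rho}$, apply Claim 2, and decompose $\mathfrak{hs}$ into $\mathfrak g$-irreps. Then (3.7) is a product over the summands of the form $E_k\otimes\rho$. With $Z=E_k^*\otimes V_\delta$, each factor is the cokernel of the injective map

$$P_0:\ \ker C_0\cap Z_{D=0}\ \longrightarrow\ \ker C_0\cap Z_{D=2}.$$

Filtering $E_k^*$ by weight shows that $C_0$ is surjective on $Z$. By counting states, $\ker C_0$ is one-dimensional at each of the weights $\delta-k,\delta-k+2,\dots,\delta+k$, and zero elsewhere.

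The cokernel is nonzero exactly when this list contains $2$ but not $0$. That means $\delta=k+2$, and the cokernel is then one-dimensional. This proves the vanishing statement. It also shows that both sides of the bijection are products of lines, indexed by the summands $E_j\otimes\rho\subset\mathfrak{hs}$.

To match the lines we use a standard fact [13, Proposition 3.8]: *for integers $k\geq0$ and finite-dimensional $E$, the module $E\otimes V_{-k}$ is projective in the BGG category $\mathcal O$ of $\mathfrak{sl}_2$.* Summand by summand, it lets us lift

$$\mathfrak{hs}\otimes V_0\to\mathfrak{hs}\xrightarrow{\ \theta\ }E_j\otimes\rho$$

to a map $\tilde\theta:\mathfrak{hs}\otimes V_0\to V_{-j}\otimes\rho$. The restriction of $\tilde\theta$ to $\mathfrak{hs}\otimes V_2$ lands in $V_{j+2}\otimes\rho$, and it represents $[X_\theta]$ in (3.7).

Suppose this class vanished on a summand where $\theta\neq0$. We could then correct $\tilde\theta$ there so that it kills $E_j\otimes\rho\otimes V_2$. It would descend to a nonzero map $E_j\to V_{-j}$, which is impossible because $P_0$ is injective on $V_{-j}$. This proves Claim 4.

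### 3.4 Which Pyramids Are Glued

**Finiteness.** Submodules of $\mathfrak{hs}$ over $\mathbb C[P,K]$ are determined by their annihilators in the dual space $\mathbb C[[P,K]]\otimes\sigma^*$. This dual is a Noetherian module over the power series ring, so descending chains of submodules of $\mathfrak{hs}$ terminate. Every subspace of $G_{\mathfrak q}$ is stable under $P$ and $K$. Hence $G_{\mathfrak q}$ is finite-dimensional.

**Construction.** Choose a $\mathfrak g$-equivariant projection of $\mathfrak{hs}/\mathfrak q$ onto $G_{\mathfrak q}$. Let $\theta_0:\mathfrak{hs}\to G_{\mathfrak q}$ be the resulting map, and set

$$\mathcal X_{\mathfrak q}:=X_{\theta_0}.$$

Since $P$ and $K$ lower polynomial degree, every nonzero submodule of $\mathfrak{hs}/\mathfrak q$ meets $G_{\mathfrak q}$. The largest submodule in $\ker\theta_0$ is therefore $\mathfrak q$. Property 1 follows from (3.6).

**Factorization.** Let $\theta':\mathfrak{hs}\to G'$ be a $\mathfrak g$-map to a finite-dimensional module, vanishing on $\mathfrak q$. We show that there is a module map

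$$h:W\otimes\widehat G_{\mathfrak q}\to W\otimes\widehat G'\qquad\text{with}\qquad h_*[X_{\theta_0}]=[X_{\theta'}].\tag{3.8}$$

By (3.6), $\int\theta_0^\sharp$ embeds $\mathfrak{hs}/\mathfrak q$ into $\Pi\otimes G_{\mathfrak q}$, which is semisimple under $\mathfrak g$. So $\theta'$ extends to a $\mathfrak g$-map $\eta:\Pi\otimes G_{\mathfrak q}\to G'$. By Claim 2, $\theta'^\sharp=\eta^\sharp\theta_0^\sharp$.

By projectivity, $\eta$ lifts to $\tilde\eta:\Pi\otimes\widetilde G_{\mathfrak q}\to\widetilde G'$. Then $(w,u)\mapsto(w,\tilde\eta^\sharp u)$ maps $X_{\theta_0}$ to $X_{\theta'}$ and induces the identity on $\mathcal W_\sigma$. Its restriction to $w=0$ is the required $h$.

If $\theta'$ comes from another projection onto $G_{\mathfrak q}$, then $\eta$ is the identity on $1\otimes G_{\mathfrak q}$. We may take $\tilde\eta$ to be the identity on $1\otimes\widetilde G_{\mathfrak q}$, and then $h$ is invertible by (a). So $\mathcal X_{\mathfrak q}$ does not depend on the projection.

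**Splitting off the rest.** Let $X$ be any extension (3.2). By Claim 4, the pyramids of $\mathcal N$ with $\Delta\notin d+2+\mathbb Z_{\geq0}$ split off. The others have the form $W\otimes\widehat G_i$ with $G_i$ irreducible, and the class of $X$ is a family of maps $\theta_i:\mathfrak{hs}\to G_i$. Each irrep occurs finitely often among the $G_i$, so these assemble into a map

$$\theta:\mathfrak{hs}\to\bigoplus_iG_i.$$

Let $\mathfrak r$ be the largest submodule in $\ker\theta$. Then $\theta$ is injective on $G_{\mathfrak r}$. Otherwise the preimage in $\mathfrak{hs}$ of its kernel there would be a larger such submodule.

After a constant change of basis among isomorphic pyramids, we may therefore write the target as $G_{\mathfrak r}\oplus\bigoplus_iG_i'$. Then $\theta=(\theta_0,(\theta_i'))$, where $\theta_0$ comes from a projection onto $G_{\mathfrak r}$.

Each $\theta_i'$ vanishes on $\mathfrak r$, so (3.8) supplies a map $h_i$. The substitution

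$$(u_0,(u_i))\longmapsto(u_0,(u_i-h_iu_0))$$

involves finitely many terms at each weight, so it is an automorphism of $\mathcal N$. It changes the extension class to $([X_{\theta_0}],0)$. Thus $X\cong\mathcal X_{\mathfrak r}\oplus\mathcal N'$, compatibly with the maps to $\mathcal W_\sigma$. Long pyramids have no charges, so $\mathfrak r=\mathfrak q(X)$. This proves property 2.

**Minimality.** Suppose $\mathcal X_{\mathfrak q}=X'\oplus\mathcal S$ with $\mathcal S$ a long pyramid. By (b), $\mathcal S\subset W\otimes\widehat G_{\mathfrak q}$. By Claim 3, $X'$ is then an extension of the form (3.2), and its charges are $\mathfrak q$. Property 2 says that $X'$ contains a copy of $\mathcal X_{\mathfrak q}$, which is impossible by counting states.

Finally, let $\sigma$ be irreducible. By (b), an idempotent of $\mathcal X_{\mathfrak q}$ preserves $W\otimes\widehat G_{\mathfrak q}$. By (a), it induces $0$ or $1$ on $\mathcal W_\sigma$. So its image or its kernel is a summand of $W\otimes\widehat G_{\mathfrak q}$. That summand is a sum of long pyramids, and hence zero. This proves property 3 and completes the proof of the theorem.

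### 3.5 Example: Flavour Currents and the Stress Tensor

Take $\sigma=\mathbb C$, so that $\mathfrak{hs}=\Pi$. Write $[1]$ for the vector representation and $[2]$ for traceless symmetric tensors.

**1. No charges.** Here $G_{\mathfrak q}=\mathbb C$. Equation (3.5) gives the unshortened scalar pyramid $\mathcal S_d=W\otimes V_0$.

**2. One flavour charge.** For $\mathfrak q=\mathbb C\cdot1$, the first broken charges are the $x_i$ and $y_i$, which form $E_1\otimes[1]$. We obtain the *current multiplet*

$$0\to\mathcal S_{d+3,[1]}\to\mathcal J\to W\to0.$$

**3. The Schrödinger charges.** Let $\mathfrak q=\mathfrak{sch}_d$ be the span of

$$1,\quad x_i,\quad y_i,\quad x^2,\quad x\cdot y,\quad y^2,\quad x_iy_j-x_jy_i.$$

Since $\mathfrak q$ is graded by degree, $G_{\mathfrak q}$ consists of the quadratics modulo $\mathfrak q$ and the cubics whose first derivatives lie in $\mathfrak q$. The quadratics give $E_2\otimes[2]$.

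For $d\geq2$ there are no such cubics. We may check this separately in each bidegree.

- If $f$ is cubic in $x$, then $\partial_{x_i}f=c_ix^2$. This forces $c_ix_j=c_jx_i$, so $c=0$.
- If $f$ is quadratic in $x$ and linear in $y$, its $y$-derivatives force $f=(c\cdot y)x^2$. In any element of $\mathfrak q$, all the monomials $x_jy_j$ have the same coefficient. Applying this to $\partial_{x_i}f=2x_i(c\cdot y)$ gives $c_i=0$.

The other two bidegrees follow by exchanging $x$ and $y$. We obtain the *stress tensor multiplet*

$$0\to\mathcal S_{d+4,[2]}\to\mathcal T\to W\to0\qquad(d\geq2).$$

For $d=1$, $\mathfrak q$ contains all quadratics and $G_{\mathfrak q}=E_3$. The absorbed pyramid is then $\mathcal S_6$.

The construction of $\mathcal X_{\mathfrak q}$ respects direct sums. Suppose the unitarity-bound primaries are scalars, with any spin index treated as flavour. Suppose also that the charges are $\mathfrak{sch}_d$, along the mass matrix in $\sigma$, together with $N_f$ further flavour charges. Then

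$$\mathcal A_0\cong\mathbb C\oplus\mathcal T\oplus\mathcal J^{\oplus N_f}\oplus\mathcal S_d^{\oplus(\dim\sigma-N_f-1)}\oplus\mathcal N'.\tag{3.9}$$

The theorem has three further consequences.

- **When the pyramid decomposition is exact.** $\mathcal A_0'$ is the direct sum (3.1) if and only if $\mathfrak q=\mathfrak{hs}$. Any direct sum of modules $\mathcal S_{\Delta,\rho}$ and $\mathcal W_\rho$ has either no charges or infinitely many. So if $0<\dim\mathfrak q<\infty$, then $\mathcal A_0'$ is not such a sum.

- **Protected dimensions.** The pyramids in (3.4) must be present in the spectrum. In the setting of (3.9) with $d\geq2$, there must be two primaries of equal mass, not both at the unitarity bound, with $\Delta_1+\Delta_2+2k=d+4$ for some integer $k\geq0$. Their spins must couple to spin two. If $N_f>0$, the same holds with $d+3$ and spin one.

- **Finitely many divergences.** Infinitely many currents are broken in $\mathcal T$, but only the first broken charges require a new pyramid top. The remaining divergences are supplied by its aliens and descendants.

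### 3.6 Example: Fermions at Unitarity

Take $d=3$ and two species of unit mass, with $\sigma=\operatorname{End}\mathbb C^2$. We assume (H1)–(H3) for this theory and compute $\mathfrak q$.

The generators $C_0$ and $M_{ij}$ and the spin generators are integrals of local densities [3], and $C_0$ generates the remaining Schrödinger charges. Therefore

$$\mathfrak q\supset\mathfrak q_0:=(\mathfrak{sch}_3\otimes1)\oplus(1\otimes\mathfrak{su}(2)_{\mathbb C}).$$

If the inclusion were strict, $\mathfrak q/\mathfrak q_0$ would meet $G_{\mathfrak q_0}$. By Section 3.5, $G_{\mathfrak q_0}$ is the sum of two inequivalent irreps of $\mathfrak g\oplus\mathfrak{su}(2)$. Since $\mathfrak q$ is invariant under spin rotations, it would contain $x_1\otimes\tau_3$ or $x_1x_2\otimes1$.

We first show that such a charge is exactly a moment of a density. Let $Q$ be a charge with image $f(x)\otimes\tau$, where $f$ is homogeneous of degree $k$. Let $n_\tau=\psi^\dagger\tau\psi$.

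Both $Q$ and $\int fn_\tau$ have weight $-k$. Both are killed by $K$ and by any product of $k+1$ spatial translations. Their difference lies in $\int\mathcal N=\Pi\otimes B$, where $B$ has positive weights. It is independent of $y$ and has degree at most $k$ in $x$, so it cannot have weight $-k$ unless it is zero. Hence $Q=\int fn_\tau$.

This charge generates a copy of $E_k$. The trap Hamiltonian $P_0-C_0$ is conjugate to $D$ in $\mathfrak{sl}_2$, so $Q$ can change the trap energy by at most $k$.

Now take two atoms of opposite spin, with centre of mass $\mathsf X$ and separation $r$, and put $\Gamma=e^{-\mathsf X^2-r^2/4}$. At unitarity,

$$\Gamma/|r|,\qquad r_1\Gamma,\qquad r_1r_2\Gamma$$

are trap eigenfunctions of energies $2$, $4$ and $5$ [9, 16]. Up to constants, the two candidate charges act by multiplication by $r_1$ and by $2\mathsf X_1\mathsf X_2+\frac12r_1r_2$. Their matrix elements from the first state to the second and third, respectively, are

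$$\int\frac{r_1^2\,\Gamma^2}{|r|}>0,\qquad\frac12\int\frac{r_1^2r_2^2\,\Gamma^2}{|r|}>0.$$

The energy changes are $2>1$ and $3>2$, so neither candidate is conserved. Therefore $\mathfrak q=\mathfrak q_0$, and

$$\mathcal A_0\cong\mathbb C\oplus\mathcal T\oplus\mathcal J^{\oplus3}\oplus\mathcal N'.$$

Here $\mathcal N'$ is $\mathcal N$ with one $\mathcal S_{7,[2]}$ and three $\mathcal S_{6,[1]}$ removed.

The two-body spectrum does supply these pyramids. The dimer and the $d$-wave pair give $2+5=d+4$, while the dimer and the $p$-wave spin triplet give $2+4=d+3$.

## A Local Operators as Forms

### A.1 Conventions

Let $\mathsf H,\mathsf C,\mathsf D,\mathsf P,\mathsf K$ be the self-adjoint real-time generators. The trap Hamiltonian is $\mathsf H+\mathsf C$. On operators at the origin, the generators of the main text act by commutators with

$$P_0=\mathsf H,\quad P=\mathsf P,\quad D=-i\mathsf D,\quad K=-i\mathsf K,\quad C_0=-\mathsf C.$$

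The formal position of Section 2.3 is $x=-i\mathsf x$, where $\mathsf x$ is the real position.

A multiplet with $\delta=\Delta-d/2>0$ is realized on $L^2(\mathbb R^d)\otimes L^2(\mathbb R_+,R^{2\delta-1}dR)\otimes\rho$, with

$$\mathsf H=-\frac{\nabla^2}{2m}-\frac12\Big(\partial_R^2+\frac{2\delta-1}{R}\partial_R\Big),\qquad\mathsf C=\frac{m\mathsf x^2+R^2}2,\qquad\mathsf K=m\mathsf x.$$

For $\delta=0$ the variable $R$ is absent. Smooth vectors are Schwartz functions that are even in $R$, and our forms are defined on finite sums of them. The functionals $\langle\Omega|\mathcal O(0)$ are finite combinations of derivatives in $\mathsf x$ and $R^2$ at the origin. The descendant $e^n$ corresponds to $\partial_{R^2}^n$, up to a nonzero constant.

### A.2 Restriction to the Unitarity Bound

Let $\mathcal O\in\mathcal A_0'$ have definite dimension, and restrict it to the unitarity-bound multiplets of mass $m$. We show that the result lies in $W\otimes U_m\otimes U_m^*$.

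The restriction has a tempered kernel $k(\mathsf x,\mathsf x')$. Since $\mathcal A_0'$ is bounded, sufficiently many boosts annihilate $\mathcal O$. So $(\mathsf x-\mathsf x')^\alpha k=0$ for large $|\alpha|$, and the restriction is a finite sum

$$\sum_\beta c_\beta(\mathsf x)\,\partial^\beta.$$

The $c_\beta$ are matrix-valued tempered distributions. They are homogeneous by scale covariance.

Apply (H3) to a compactly supported bra and a ket equal to a monomial near that support. By induction on the degree of the monomial, $c_\beta*\chi$ decays rapidly for every $\chi\in C_c^\infty$. Hence the Fourier transform of $c_\beta$ is smooth.

A smooth homogeneous function is a polynomial. So each $c_\beta$ is a finite sum of derivatives of $\delta(\mathsf x)$. The form thus involves only finitely many derivatives of the bra and ket at the origin, as required.

### A.3 Formal Integrals Act Faithfully

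By (H3), elements of $\int\mathcal A_0'$ define forms on $\mathcal H$, compatibly with the Schrödinger action. We show that a nonzero element defines a nonzero form.

Lift homogeneous $\mathbb C[P]$-bases of the graded pieces in (3.1) to a $\mathbb C[P]$-basis of $\mathcal A_0'$. A formal integral is uniquely a finite sum of integrals of basis elements. Let $\mu$ be the least mass that occurs in this sum. On $\mathcal H_\mu$, the integral acts through a nonzero element of a direct sum of spaces

$$\Pi\otimes L_{\delta_1}\otimes L_{\delta_2}\otimes\rho_1\otimes\rho_2^*.$$

The monomial $x^\alpha y^\beta$ acts on the centre of mass as a differential operator with leading term proportional to $\mathsf x^\alpha\partial^\beta$. These operators are linearly independent. So are the derivatives at $R=0$ that represent the other factors. The form is therefore nonzero.

## B Characterizing Sums of Pyramids

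Let $\mathfrak s_+$ be spanned by $P_0,P_i$ and $\mathfrak s_-$ by $C_0,K_i$. Both algebras are abelian. For a bounded module, (F) is equivalent to $H_1(\mathfrak s_+,X)=0$, by the graded Nakayama lemma. Condition (C) says that $H^1(\mathfrak s_-,X)=0$.

Both conditions therefore pass to direct summands and to extensions. At a given weight they involve only finitely many weights of $X$. So they also pass from graded pieces to $X$ for any filtration that is finite below each weight.

### B.1 Long Pyramids Satisfy (F) and (C)

On $\mathcal S_{\Delta,\rho}=\mathbb C[p,y,e]\otimes\rho$ we have $P=p$ and $P_0=e+p\cdot y$. It is thus freely generated by $\mathbb C[y]\otimes\rho$, for every $\Delta$.

For (C), the polynomial Poincaré lemma in $y$ reduces us to the case $w_i=0$. Then $w_0$ is independent of $y$. On $y$-independent vectors, $C_0$ acts only on $V_{\Delta-d}$, where it is surjective for $\Delta>d$.

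### B.2 A Splitting Lemma

We show that

$$\operatorname{Ext}^1(Z,Y)=0\qquad\text{if $Z$ satisfies (F) and $Y$ satisfies (C).}\tag{B.1}$$

First let $Z$ be a Verma module. In any extension of $Z$ by $Y$, condition (C) lets us correct a lift of a primary so that it is again primary. By semisimplicity, we can lift the top of $Z$ compatibly with $D$ and rotations. This splits the extension.

In general, a rotation irrep in the lowest weight space of $Z$ is spanned by part of a free basis. It therefore generates a Verma module with free quotient. Repeating this gives a chain $Z_1\subset Z_2\subset\cdots$ with Verma quotients. The chain exhausts $Z$ because $Z$ is bounded.

Given a splitting over $Z_n$, divide the preimage of $Z_{n+1}$ by its image. The result is an extension of a Verma module by $Y$, so it splits. The splitting thus extends to $Z_{n+1}$, and taking the union proves (B.1).

### B.3 Removing One Pyramid at a Time

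Let $X$ satisfy (F) and (C), with lowest weight $\Delta>d$. Choose a rotation irrep $\rho$ at that weight. It generates a Verma module $\mathcal V\subset X$ with free quotient. The top of $\mathcal S_{\Delta,\rho}$ generates a copy of $\mathcal V$, also with free quotient.

By (B.1), the identity of $\mathcal V$ extends to maps

$$\mathcal S_{\Delta,\rho}\to X\to\mathcal S_{\Delta,\rho}.$$

Their composite fixes the top, so it has $\varphi_{00}=1$ and is invertible by (a). Hence $X=\mathcal S_{\Delta,\rho}\oplus X'$, and $X'$ again satisfies (F) and (C). Repeating this exhausts each weight space in finitely many steps, which proves Claim 3.
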